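\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref,cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\emphdef}[1]{\textbf{\textit{#1}}}

\title{Minimal Position of Multicurves in Linear and Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a collection of closed walks of total length $n$ in a graph $M$ of size $m$, cellularly embedded on an orientable surface. In $O((m+n)\log m\log\log m)$ time, we deform $C$ into closed walks of $M$ and perturb them so that they cross as few times as their homotopy classes allow. If the output may lie in an auxiliary graph, then $O(m+n)$ time suffices, which is optimal. Neither bound depends on the surface. On a closed surface of genus $g\geq2$, the best previous bound for an output in $M$ was $O(g^2mn+gn\log(gn))$, due to Dubois [ESA 2024].

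On such a surface we compute the minimum number of crossings in $O(m+n\sqrt{\log g})$ time, instead of $O(m+g^2+gn\log(gn))$. We also show that this task is equivalent, under linear-time reductions, to counting inversions in permutations.

The proofs rest on a linear-time replacement for a perturbation algorithm of Fulek and Tóth, and on a new family of discrete geodesics, which we adapt to the input curves with a low-stretch spanning tree.
\end{abstract}

\section{Introduction}

\paragraph*{The problem}
Closed curves on a surface $S$ are in \emphdef{general position} when they meet themselves and each other only in transverse double points. The \emphdef{intersection number} $i_S(C)$ of a collection $C$ of closed curves is the least number of crossings among the collections in general position homotopic to $C$. A collection that attains this number is in \emphdef{minimal position}. We want to find such a collection, and to compute $i_S(C)$.

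An \emphdef{instance} consists of a compact connected orientable surface $S$, a graph $M$ with $m$ edges cellularly embedded on $S$, and a collection $C$ of closed walks of total length $n$ in $M$. Here \emphdef{cellularly} means that every face is either a disk or a \emphdef{holed face}, that is, an annulus containing one boundary component of $S$. We write $s$ for the genus of $S$ plus its number of boundary components. Output curves are described by closed walks together with a \emphdef{perturbation}, which orders the strands running along each edge.

\paragraph*{Previous works}
The topology behind these problems is classical; see Hass and Scott~\cite{HS}, Cohen and Lustig~\cite{CL}, and de Graaf and Schrijver~\cite{dGS}. Despré and Lazarus~\cite{DL} compute the intersection number of one or two curves in $O(m+n^2)$ time. For one curve, they test whether it is zero in $O(m+n\log n)$ time, and they find a minimal position, in an auxiliary quadrangulation, in $O(m+n^4)$ time. To our knowledge, the best general bounds are those of Dubois~\cite[Theorem~1.4]{Dub}, which are also the ones used in the recent work of Delecroix, Fontaine, and Lazarus~\cite{DFL}.

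\begin{theorem}[Dubois, 2024]\label{thm:dubois}
For an instance on a closed surface of genus $g\geq2$, the number $i_S(C)$ can be computed in $O(m+g^2+gn\log(gn))$ time. Closed walks in $M$ homotopic to $C$, of total length $O(g^2mn)$, and a perturbation of them in minimal position, can be computed in $O(g^2mn+gn\log(gn))$ time.
\end{theorem}

If a spanning tree of $M$ may be contracted first, then the output of Dubois has length $O(g^3n)$ and takes $O(m+g^3n+gn\log(gn))$ time. He also treats the torus and the surfaces with boundary, with an output of length $O(mn)$ in $M$. His method is to push the curves into a reducing triangulation, a structure due to Colin de Verdière, Despré, and Dubois~\cite{CDD}, and then to call an algorithm of Fulek and Tóth~\cite{FT}. That algorithm finds an optimal perturbation of closed walks without spur in $O(m+n\log n)$ time. For simple paths instead of closed walks, a linear-time ordering algorithm was given by Pupyrev, Nachmanson, Bereg, and Holroyd~\cite{PNBH}.

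\paragraph*{Our results}
Our main theorem keeps the input and the output of Theorem~\ref{thm:dubois}. It removes both the dependence on the surface and the product $mn$. Throughout, we put
\[\Lambda=\log m\,\log\log m.\]

\begin{theorem}\label{thm:main}
For every instance, one can compute in $O((m+n)\Lambda)$ time a collection of closed walks in $M$ homotopic to $C$, of total length $O(n\Lambda)$, and a perturbation of it with $i_S(C)$ crossings.
\end{theorem}

When the output may lie in another graph, as in~\cite{DL}, we obtain the optimal bound.

\begin{theorem}\label{thm:linear}
For every instance, one can compute in $O(m+n)$ time a graph $T$ of size $O(s+1)$ cellularly embedded on $S$, a collection of closed walks in $T$ homotopic to $C$, of total length $O(n)$, and a perturbation of it with $i_S(C)$ crossings. Whether $i_S(C)=0$ can be decided in the same time.
\end{theorem}

A perturbation may have $\Theta(n^2)$ crossings, so counting them is a separate problem. We identify its complexity. An \emphdef{inversion} of a sequence $x$ is a pair $i<j$ with $x_i>x_j$.

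\begin{theorem}\label{thm:count}
For every instance, $i_S(C)$ can be computed in time
\[O\Bigl(m+n+\frac{n\log s}{\sqrt{\log(m+n)}}\Bigr),\]
which is $O(m+n\sqrt{\log s})$. Moreover:
\begin{enumerate}
\item[(a)] Computing $i_S(C)$ reduces in $O(m+n)$ time to counting the inversions of permutations of size $O(s)$ each, and of total size $O(n)$.
\item[(b)] Given $x\in\{1,\dots,d\}^n$, one can build in $O(d+n)$ time an instance on a closed surface, with $m=O(d)$, $s=O(d)$, and length $n$, whose intersection number is the number of inversions of $x$.
\end{enumerate}
\end{theorem}

The time is thus linear on every fixed surface, and as long as $s\leq2^{O(\sqrt{\log n})}$. It can be made linear on all surfaces if and only if the inversions of a permutation can be counted in linear time. The best bound we know for that problem is the $O(n\sqrt{\log n})$ of Chan and P\u{a}tra\c{s}cu~\cite{CP}; see also~\cite{KK}.

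We do not know whether the factor $\Lambda$ in Theorem~\ref{thm:main} can be removed, and we do not treat non-orientable surfaces.

\paragraph*{Overview of the paper}
Section~\ref{sec:prelim} lists the known results that we use. Following Dubois, we look for walks that can reach minimal position without leaving a neighborhood of the graph. In Section~\ref{sec:perturb} we perturb such walks in linear time.

The difficulty in Theorem~\ref{thm:main} is that an edge of a reducing triangulation may stand for a long walk of $M$. In Section~\ref{sec:tubes} we therefore introduce tube graphs, whose canonical walks cross minimally and are short with respect to edge weights. In Section~\ref{sec:subgraph} we push $C$, at small cost, into a subgraph of $M$ that is essentially a tube graph. The three theorems are proved in Section~\ref{sec:algos}. Theorems~\ref{thm:linear} and~\ref{thm:count} do not depend on Sections~\ref{sec:tubes} and~\ref{sec:subgraph}.

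\section{Preliminaries}\label{sec:prelim}

Our algorithms are deterministic, and run on a word RAM with words of $\Theta(\log(m+n))$ bits. In complexity bounds, $\log x$ stands for $\log_2\max(x,2)$.

\subsection{Patch systems and perturbations}

The \emphdef{patch system} $\Sigma$ of a graph embedded on $S$ is a closed regular neighborhood of the graph. One arc across each edge cuts $\Sigma$ into disks, one per vertex. An \emphdef{occurrence} of an edge is one passage of a walk through it. A \emphdef{perturbation} of a collection of closed walks orders the occurrences of every edge along its arc. Joining consecutive occurrences by chords of the disks yields closed curves in $\Sigma$, whose crossings are the pairs of chords with alternating ends. Walks of length zero are drawn as small disjoint circles, and we ignore them.

We write $\bar a$ for the reversal of a directed edge $a$. A \emphdef{spur} is a subwalk $a\bar a$. Spurs can be removed in linear time, by a homotopy within the graph.

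\subsection{Lifts and minimal position}

A closed curve is \emphdef{primitive} if it is not homotopic to a proper power; in particular it is not contractible. A \emphdef{cabling} of a collection $\Gamma$ in general position is obtained as follows. Replace every curve by parallel copies, and divide these into groups of consecutive copies. Then turn each group, of $k$ copies say, into a $k$th power by permuting its strands cyclically, which adds $k-1$ crossings.

We write $S^+$ for the closed surface of genus $s$ obtained by gluing a one-holed torus to every boundary component of $S$. We have $s\geq2$ unless $S$ is a sphere, a disk, or a torus.

\begin{lemma}\label{lem:lifts}
Assume $s\geq2$. Let $\Gamma$ be a collection of primitive closed curves in general position on $S$. If their lifts to the universal cover $\widetilde S$ are injective and pairwise cross at most once, then $\Gamma$ and its cablings are in minimal position. Moreover, $i_S(C)=i_{S^+}(C)$ for every collection $C$ on $S$.
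\end{lemma}

\begin{proof}
For closed surfaces this is~\cite[Lemmas~3.1--3.3]{Dub}, which build on~\cite{HS,dGS}. In general, the preimage of $S$ in the universal cover of $S^+$ is a disjoint union of copies of $\widetilde S$. Primitive curves of $S$ stay primitive in $S^+$, as one sees by making $\partial S$ geodesic in a hyperbolic metric on $S^+$ (on an annulus, they are homotopic to simple curves). So the cablings are in minimal position on $S^+$, and hence on $S$. Finally, every collection of non-contractible curves on $S$ is homotopic to such a cabling: take for $\Gamma$ the geodesics of their primitive roots, slightly perturbed.
\end{proof}

\subsection{Reducing triangulations and the torus}

A triangulation of a closed surface is \emphdef{reducing} if it has minimum degree at least eight and a bipartite dual. Certain walks and closed walks in it are called \emphdef{reduced}. We follow the terminology of~\cite{Dub}; later versions of~\cite{CDD} call these closed walks strongly reduced. By definition, subwalks and reversals of reduced walks, closed or not, are reduced. So is every closed walk that leaves at least four triangles on both sides at every vertex.

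\begin{lemma}[{\cite[Section~3]{CDD}, \cite[Proposition~1.5]{Dub}}]\label{lem:reducing}
Consider a reducing triangulation of a closed surface $S$ of genus at least two, with patch system $\Sigma$. Homotopic reduced walks are equal, and so are freely homotopic non-contractible reduced closed walks. Any closed walk can be turned into a homotopic reduced one in time linear in its length. Every collection $C$ of reduced closed walks satisfies $i_\Sigma(C)=i_S(C)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~4.5 with its proof, and Proposition~4.6]{Dub}}]\label{lem:torus}
On a torus $S$, consider two simple loops $\gamma,\beta$ that cross at their basepoint and are otherwise disjoint. Let $\Sigma$ be the patch system of $\gamma\cup\beta$. For $(p,q)\neq(0,0)$, one can compute in $O(|p|+|q|)$ time a closed walk homotopic to $\gamma^p\beta^q$ that uses $\gamma$ exactly $|p|$ times and $\beta$ exactly $|q|$ times, in such a way that every collection $C$ of these walks satisfies $i_\Sigma(C)=i_S(C)$.
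\end{lemma}

\subsection{Two algorithmic tools}

\begin{lemma}[Bannai, Kärkkäinen, Köppl, Pi\k{a}tkowski~\cite{BKKP}]\label{lem:sort}
Consider words of total length $n$ over an integer alphabet of size $n^{O(1)}$, such that none is a proper power and none is a cyclic shift of another. Then all their cyclic shifts $u$ can be sorted, by the lexicographic order of the infinite words $uuu\cdots$, in $O(n)$ time.
\end{lemma}

\begin{lemma}[Abraham, Neiman~\cite{AN}]\label{lem:stretch}
In a connected simple graph with $m$ edges, one can compute in $O(m\Lambda)$ time a spanning tree in which the distances between the two ends of the $m$ edges sum to $O(m\Lambda)$.
\end{lemma}

\section{Minimal perturbations in linear time}\label{sec:perturb}

This section removes the logarithm from the theorem of Fulek and Tóth.

\begin{proposition}\label{prop:perturb}
Let $M$ be a connected embedded graph of size $m$, with patch system $\Sigma$. Let $C$ be a collection of closed walks without spur in $M$, of total length $n$. A perturbation of $C$ with $i_\Sigma(C)$ crossings can be computed in $O(m+n)$ time.
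\end{proposition}

\subsection{Taut perturbations}

A collection of closed walks is \emphdef{basic} if they have no spur, none is a proper power, and no two are equal up to cyclic shift and reversal. Take two occurrences of an edge in a basic collection, and read their walks so that both occurrences have the same direction. Extend the two strands both ways for as long as they use the same edges. This process stops, because the collection is basic and because a closed walk without spur is never a shift of its own reversal. We obtain two strands along a common walk $e_1\cdots e_k$, which we call an \emphdef{overlap}.

Given a perturbation, let the sign $\sigma_j$ record whether the first strand is on the left of the second along $e_j$. Let $\sigma_0$ record whether it arrives from the left, and $\sigma_{k+1}$ whether it leaves to the left. These last two signs do not depend on the perturbation. The crossings between the two strands correspond to the changes of sign in $\sigma_0,\dots,\sigma_{k+1}$. The perturbation is \emphdef{taut} if every overlap has at most one change of sign.

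The \emphdef{code} of a walk without spur has one letter for each pair $a,b$ of consecutive directed edges. This letter is the pair $(a,j)$, where $b$ is the $j$th continuation of $a$ from the left. If two walks start with the same directed edge and later diverge, then the one going left has the lexicographically smaller code.

The next proof orders most occurrences by their continuations, as Fulek and Tóth do, and resolves the ties on an instance of half the length. The recursion is in the spirit of induced suffix sorting~\cite{NZC}.

\begin{lemma}\label{lem:taut}
A taut perturbation of a basic collection of length $n$ in $M$ can be computed in $O(m+n)$ time.
\end{lemma}

\begin{proof}
Delete the unused edges. Choose arbitrarily a positive direction on each remaining edge. A \emphdef{sink} is a place where a walk takes a positive edge $a$ and then a negative edge $\bar b$. Read backwards, it is again a sink, $b\bar a$. Its \emphdef{type} is the pair $\{a,b\}$, where $a\neq b$. An occurrence belongs to at most one sink, so there are at most $n/2$ sinks. A \emphdef{link} is a subwalk going from one sink to the next, including both edges of both sinks. The links have total length $O(n)$, and no link is a proper prefix of another.

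\emph{The smaller instance.} Build a graph $M'$ whose vertices are the types, and whose edges are the distinct links up to reversal. Clockwise around the vertex $\{a,b\}$, place first the links that start with $a\bar b$, then those that start with $b\bar a$, each group in the order of the codes. Radix sort builds $M'$ in $O(n)$ time. The walks that have a sink become closed walks in $M'$, of total length at most $n/2$. At every vertex they pass from one group to the other, so they have no spur. They determine the original walks, so they form a basic collection. Compute recursively a taut perturbation of it.

For every type, choose one of its two directions. Read the sinks of this type in that direction, and order them from left to right by their outgoing link, using the recursive perturbation among equal links. For the other direction, use the reverse order.

\emph{The perturbation.} From any occurrence, follow its walk in the direction that makes the occurrence positive. If a negative edge is eventually met, then the first one completes a sink. The \emphdef{key} of the occurrence is then the code of the walk up to and including that edge, followed by one special letter. This letter is specific to the sink and to the direction of travel, and special letters increase from left to right among the sinks of one type. If no negative edge is met, then the key is the infinite periodic code. Order the occurrences of each positive edge from left to right by increasing key.

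To sort the keys, form one word for each maximal positive subwalk of a walk or of its reversal, namely the key of its first occurrence. For a walk without sink, take one period of its code in the positive direction. Lemma~\ref{lem:sort} applies to these words. Each special letter appears only once, so the cyclic shifts compare as the keys do. The running time $t$ therefore satisfies $t(n)\leq t(n/2)+O(n)$, and is linear.

\emph{Tautness.} Consider an overlap $e_1\cdots e_k$. Suppose that this walk contains $r$ sinks, and let $\tau_i$ record whether the first strand is on the left of the second at the $i$th one. If $e_j$ is positive, then by definition of the keys $\sigma_j$ is the sign of the sink that ends the positive stretch of $e_j$, or $\sigma_{k+1}$ if this stretch reaches $e_k$. Negative edges behave symmetrically. Between two consecutive sinks, before the first, and after the last, the negative edges precede the positive ones. Hence $\sigma_0,\dots,\sigma_{k+1}$ arises from
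\begin{equation}\label{eq:signs}
\sigma_0,\tau_1,\dots,\tau_r,\sigma_{k+1}
\end{equation}
by repeating entries. If $r=0$ we are done.

Otherwise the strands share the $r-1$ links between these sinks. Let $\sigma'_1,\dots,\sigma'_{r-1}$ be their signs there in $M'$. They take distinct links before the first sink and after the last one, and these links are ordered in $M'$ according to $\sigma'_0:=\sigma_0$ and $\sigma'_r:=\sigma_{k+1}$. The sequence $\sigma'_0,\dots,\sigma'_r$ changes sign at most once: this is trivial if $r=1$, and holds by induction if $r\geq2$. By construction $\tau_i\in\{\sigma'_{i-1},\sigma'_i\}$. So~\eqref{eq:signs} also changes sign at most once.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:perturb}}

The following criterion isolates the argument behind~\cite[Proposition~1.5]{Dub}.

\begin{lemma}\label{lem:criterion}
Assume $s\geq2$. Let $H$ be a graph embedded on $S$, with patch system $\Sigma$. Let $C$ be a collection of closed walks in $H$, each a power of a closed walk that is primitive on $S$. Assume that the lifts of these roots to $\widetilde S$ are simple paths, and that any two have a connected or empty intersection. Then $i_\Sigma(C)=i_S(C)$, and this number is attained by cabling a taut perturbation of the distinct roots.
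\end{lemma}

\begin{proof}
The distinct roots, taken up to shift and reversal, form a basic collection. Perturb it tautly. The lifts of the resulting curves are injective. Two of them pass through common disks only along one vertex or one overlap, so they cross at most once. Lemma~\ref{lem:lifts} applies, and the cabling lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
Find the shortest root of every walk by string matching. Identify equal roots by computing least cyclic shifts~\cite{Booth} and radix sorting them. Apply Lemma~\ref{lem:taut} to the distinct roots, and cable the result. All this takes linear time. The roots are primitive on $\Sigma$, and $M$ lifts to a tree in the universal cover of $\Sigma$. So Lemma~\ref{lem:criterion} applies with $S=\Sigma$. (If $\Sigma$ is a disk, then there is no walk to perturb.)
\end{proof}

\section{A property of tube graphs}\label{sec:tubes}

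In this section $S$ has negative Euler characteristic. A \emphdef{tube graph} is a graph $H$ embedded on $S$, with positive integer edge weights, that has the following structure.

\begin{enumerate}
\item[(T1)] It contains a \emphdef{frame} $K$, obtained from a possibly disconnected graph of minimum degree at least three by inserting a \emphdef{midpoint} in every edge. The two halves of an edge form a \emphdef{branch}. Every component of $S\setminus K$ is an annulus with non-contractible core, called a \emphdef{tube}. A tube is bounded by two facial walks of $K$, its \emphdef{mouths}, or by one mouth and one boundary component of $S$.
\item[(T2)] The rest of $H$ consists of one \emphdef{seam} and several \emphdef{rings} in every tube. The seam is a path through the tube. It starts at a midpoint on one mouth and ends at a midpoint on the other mouth, or inside the tube if there is no other mouth. Each of its vertices inside the tube carries one ring, which is a loop going once around the tube.
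\item[(T3)] Seen from a mouth of weight $w$, the first edge of the seam and the first ring both have weight $w$. One ring of minimum weight in the tube is designated as its \emphdef{waist}. It has a ring of the same weight on each side.
\end{enumerate}

We write $|q|$ for the weight of a walk $q$.

\begin{proposition}\label{prop:tubes}
Let $H$ be a tube graph of size $m$, with patch system $\Sigma$. Given a collection $D$ of closed walks of total weight $W$ in $H$, one can compute in $O(m+W)$ time a collection $D'$ of closed walks in $H$, homotopic to $D$ on $S$, of total weight $O(W)$, such that $i_\Sigma(D')=i_S(D')$.
\end{proposition}

The proposition is the conjunction of Lemmas~\ref{lem:consistent}, \ref{lem:short}, and~\ref{lem:compute} below.

\subsection{Canonical walks}

In $\widetilde S$, the components of $K$ lift to \emphdef{trees} and the tubes lift to \emphdef{strips}. The incidence graph $\mathcal B$ of the trees and strips is itself a tree; this is the setting of Bass--Serre theory~\cite{Serre}. We write $[x,y]$ for the path between two vertices of one tree.

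The mouths lift to \emphdef{lines}, which we direct so that their strips lie on the left. Two distinct lines cannot make the same turn at a vertex of degree at least three. So their intersection is empty, a vertex, or one branch, which they traverse in opposite directions.

In a strip, the rings lift to \emphdef{rows} and the seam lifts to \emphdef{columns}. The columns of the strip meet a line $\ell$ bounding it at the \emphdef{portals} of $\ell$. These cut $\ell$ into \emphdef{gaps}, each having the weight $w_\ell$ of the mouth. Number the rows $1,2,\dots$ starting from $\ell$. Let $w_i$ be the weight of the $i$th ring, and $h_i$ the weight of a column between $\ell$ and row $i$. For $t\geq1$, put
\[\varphi_\ell(t)=\min_i\,(2h_i+tw_i),\]
and let $r_\ell(t)$ be the least minimizing index. The function $\varphi_\ell$ is non-decreasing and subadditive. The function $r_\ell$ is non-decreasing, because a row can only beat an earlier row by being lighter. By (T3), we have $\varphi_\ell(1)\leq3w_\ell$, and row $r_\ell(t)$ comes strictly before the waist.

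The \emphdef{detour} between two portals of $\ell$ that are $t\geq1$ gaps apart follows the first column to row $r_\ell(t)$, then this row, then the second column. Its weight is $\varphi_\ell(t)$. Let $I$ be a path in a tree, sharing no ray with any line. For every line that has at least two portals on $I$, replace the part of $I$ between the first and the last of them by the detour. Call the result $\langle I\rangle$. The replaced parts are edge-disjoint. Indeed they end at midpoints, so with any edge they contain a whole turn at a vertex of degree at least three, and this turn determines the line.

For a vertex $x$ in the tree of $\ell$, let $p_\ell(x)$ be the first portal of $\ell$ at or after the closest-point projection of $x$ on $\ell$. Let $\ell'\neq\ell$ be a line of the same tree. It projects on $\ell$ to a vertex or to a common branch. Let $a$ be the first portal of $\ell$ at or after the start of this projection. Define the portal $a'$ of $\ell'$ symmetrically. We call $[a,a']$ the \emphdef{connector} of $\ell$ and $\ell'$. It satisfies
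\begin{equation}\label{eq:connector}
p_\ell(x)=a\quad\text{and}\quad p_{\ell'}(x)=a'\qquad\text{for all }x\in[a,a'].
\end{equation}
The fibers of $p_\ell$ are subtrees, so by symmetry it suffices to check that $p_\ell(a')=a$. This is clear if $\ell'$ projects to a vertex. Otherwise $\ell$ traverses the common branch from $u$ to $v$, and $\ell'$ from $v$ to $u$. Then $a'$ is the midpoint of the branch or lies beyond $u$. So $a'$ projects to the midpoint or to $u$, and both cases give $p_\ell(a')=p_\ell(u)=a$. By~\eqref{eq:connector}, the path $\langle[a,a']\rangle$ makes no detour at $\ell$ or at $\ell'$.

Let $\tau\neq1$ be a deck transformation. It cannot preserve two lines of one tree, since both would be its axis in that tree. Hence it preserves at most one strip. We define its \emphdef{canonical path} $A(\tau)$ in three cases.
\begin{enumerate}
\item[(i)] If $\tau$ preserves a strip, then $A(\tau)$ is the waist row of that strip.
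\item[(ii)] If $\tau$ preserves a tree but no strip, then this tree is unique, and $A(\tau)=\langle I\rangle$ for the axis $I$ of $\tau$ in it. Note that $I$ shares no ray with a line, as $\tau$ would preserve that line.
\item[(iii)] Otherwise $\tau$ translates a bi-infinite path of $\mathcal B$, along which trees and strips alternate. In each of these trees, $A(\tau)$ follows $\langle[a,a']\rangle$, where $[a,a']$ is the connector of the lines bounding the previous and the next strip. It crosses each of these strips by following a column, the waist row, and a column.
\end{enumerate}
In every case $A(\tau)$ is a simple path invariant under $\tau$. One period of it projects to the \emphdef{canonical closed walk} of the free homotopy class of $\tau$. For the contractible class we take a walk of length zero.

\subsection{Crossings and weights}

\begin{lemma}\label{lem:consistent}
Every collection $D'$ of canonical closed walks satisfies $i_\Sigma(D')=i_S(D')$.
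\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:criterion}. The construction gives $A(\eta\tau\eta^{-1})=\eta A(\tau)$ for every deck transformation $\eta$. So a primitive root of $\tau$ preserves $A(\tau)$, and the canonical closed walk is a power of a primitive one. It remains to show that the subpath $A[u,v]$ of a canonical path $A$ between two of its vertices depends only on $u$ and $v$.

Removing the waist rows cuts the lift of $H$ into \emphdef{blocks}. The blocks and the waist rows are arranged in a tree, and $A$ meets each of them in at most one subpath. The claim is clear if $u$ and $v$ lie on the same waist row.

Assume that they lie in the same block. The \emphdef{foot} $\hat x$ of a vertex $x$ of the block is $x$ itself if $x$ is in the tree, and the portal of its column otherwise. Along $A$, the feet move monotonically on the axis or on the connector.

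Suppose first that $u$ and $v$ lie on a single visit of $A$ to the strip of a line $\ell$, where we count the portals of this visit as being in row $0$. If they are in one column, then $A[u,v]$ follows it. Otherwise their columns are $t\geq1$ gaps apart, and $A[u,v]$ passes from one to the other along the row of number
\[\max\{\operatorname{row}(u),\operatorname{row}(v),r_\ell(t)\}.\]
Indeed, the detour containing $u$ and $v$ spans $t'\geq t$ gaps, so $r_\ell(t')$ is at least this maximum. Equality holds because either $t'=t$, or one of $u,v$ lies in row $r_\ell(t')$.

Next, if $u$ is in the strip of $\ell$ and $v$ is not, then $A[u,v]$ leaves that strip at the last portal of $\ell$ on $[\hat u,\hat v]$. The same holds with $u$ and $v$ exchanged. Finally, between two vertices $x,y$ of the tree, $A$ equals $\langle[x,y]\rangle$. Together these facts determine $A[u,v]$ within a block.

In the remaining case $A$ is of kind (iii), and $u$ and $v$ determine the blocks and waist rows visited by $A[u,v]$. If $u$ is in a block, and this block is left through the strip of $\ell$, then it is left by the column of $p_\ell(\hat u)$, by~\eqref{eq:connector}. The same holds for $v$. In an intermediate block, the two columns are given by the connector. So the vertices where $A[u,v]$ enters or leaves a block or a waist row are determined, and the previous cases apply between them.
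\end{proof}

An \emphdef{excursion} at a line $\ell$ is a walk between two portals of $\ell$ whose interior lies in the strip of $\ell$. Its \emphdef{shadow} is the part of $\ell$ between these portals. Its weight is at least $2w_\ell$. If its shadow has $t\geq1$ gaps, then its weight is also at least $\varphi_\ell(t)$, as one sees by considering the lightest row that it uses. A \emphdef{traversal} is a walk through a strip from one of its lines to the other.

\begin{lemma}\label{lem:cover}
Let $I$ be a finite path in a tree. Let $Q$ be a family of edges and excursions such that every edge of $I$ belongs to $Q$ or to the shadow of an excursion of $Q$. Then $|\langle I\rangle|\leq4|Q|$.
\end{lemma}

\begin{proof}
Call a gap of a line $\ell$ \emph{paid} if it lies in $I$ and in the shadow of an excursion of $Q$ at $\ell$. Let $R$ be the set of edges of $I$ outside the paid gaps. By monotonicity and subadditivity of $\varphi_\ell$, the detour at $\ell$ weighs at most as much as the excursions at $\ell$, plus $3w_\ell$ for each unpaid gap of $\ell$ in $I$. Hence $|\langle I\rangle|\leq|Q|+3|R|$.

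An edge of $R$ in the shadow of an excursion at $\ell$ lies in a gap of $\ell$ that is only partly contained in $I$. There are at most two such gaps, and together they weigh no more than that excursion. The other edges of $R$ belong to $Q$. So $|R|\leq|Q|$.
\end{proof}

\begin{lemma}\label{lem:short}
The canonical closed walk homotopic to a closed walk $c$ of $H$ has weight at most $13|c|$.
\end{lemma}

\begin{proof}
We may assume that $c$ is non-contractible and has minimum weight in its homotopy class. If $c$ avoids $K$, then it winds some number $t$ of times around a tube, so it weighs at least as much as the $t$th power of the waist. Otherwise, a lift $\widetilde c$ splits into tree edges, excursions, and traversals. Let $\tau$ be the deck transformation that shifts $\widetilde c$ by one period.

Suppose that there is no traversal, and let $x$ be a tree vertex on $\widetilde c$. Lemma~\ref{lem:cover} gives $|\langle[x,\tau^kx]\rangle|\leq4k|c|$ for all $k\geq 1$. In case (ii), this path contains $k-O(1)$ periods of $A(\tau)$. In case (i), the axis of $\tau$ in the tree is a line, and the path contains a detour at least as heavy as $k-O(1)$ periods of $A(\tau)$. Letting $k$ tend to infinity gives the bound $4|c|$.

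Now let $q$ be the part of $\widetilde c$ between two consecutive traversals. It goes from a portal $b$ of a line $\ell$ to a portal $b'$ of a line $\ell'$, where $\ell$ and $\ell'$ bound the two traversed strips. We claim that $\ell\neq\ell'$. Otherwise the two traversals have opposite directions, so they come from distinct parts of $c$. Let $q_0$ be the part of $q$ before $\widetilde c$ first returns to the strip of $\ell$. An excursion at another line moves the projection on $\ell$ by at most one branch of that line, which weighs less than the excursion. So $q_0$ is at least as heavy as the part of $\ell$ between its ends. By (T3), we can replace $q_0$ and the two adjacent seam edges by a lighter path in row $1$. This contradicts the choice of $c$.

Thus we are in case (iii), and $\widetilde c$ traverses the same strips as $A(\tau)$. Let $[a,a']$ be the connector of $\ell$ and $\ell'$. Let $y$ be the projection of $b'$ on $\ell$, and $y'$ the projection of $b$ on $\ell'$. Both lie on $[b,b']$. Both $a$ and $y$ come at most $w_\ell$ after the start of the projection of $\ell'$, so $|[a,y]|\leq w_\ell$. Likewise $|[a',y']|\leq w_{\ell'}$. The paths $[a,a']$, $[a,b]$, and $[a',b']$ lie in $[b,b']\cup[a,y]\cup[a',y']$. Hence Lemma~\ref{lem:cover} gives
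\begin{equation}\label{eq:three}
|\langle[a,a']\rangle|+|\langle[a,b]\rangle|+|\langle[a',b']\rangle|\leq12\,(|q|+w_\ell+w_{\ell'}).
\end{equation}
The path $\langle[a,b]\rangle$ is at least as heavy as the waist row between the columns of $a$ and $b$, and similarly for $\langle[a',b']\rangle$. A traversal of $A(\tau)$ weighs at most as much as the corresponding traversal of $\widetilde c$, plus two such parts of the waist row. Finally, $w_\ell$ and $w_{\ell'}$ are the weights of the edges of $\widetilde c$ just before and after $q$. Summing~\eqref{eq:three} over one period proves the lemma.
\end{proof}

\subsection{Computing canonical walks}

Shadows may be much longer than excursions. We therefore use a run-length encoding, similar to that of Erickson and Whittlesey~\cite{EW}.

\begin{lemma}\label{lem:compute}
After a linear-time preprocessing of $H$, the canonical closed walk homotopic to a closed walk $c$ can be computed in $O(|c|)$ time.
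\end{lemma}

\begin{proof}
Store the mouths in arrays. A \emph{run} is a subpath of a line, encoded by a mouth, a starting position, and a signed number of edges. A non-trivial run lies on at most two lines, and a line through a vertex is determined by a corner at that vertex. So we can test in constant time whether two consecutive runs lie on a common line. We store a path of a tree as a doubly linked list of runs, merging consecutive runs whenever they do. The path then lies on a line if and only if the list has at most one run.

To concatenate two lists and remove the spurs, look at the two runs at the junction. Either they merge, or at most two edges cancel, since distinct lines share at most a branch. Apart from a bounded number of steps, every step removes a run. So concatenation takes constant amortized time.

If $c$ avoids $K$, count its rings with signs and return that power of the waist. Otherwise, again by counting rings with signs, replace each excursion by a run, and each traversal by a run followed by a single symbol for the seam. Concatenate the runs between consecutive symbols. A constant-time test tells whether a list lies between two traversals of the same strip. If it does, replace the list and the two symbols by one run along the other mouth, concatenate this run with its neighbors, and test the new list. When no such list is left, there are two possibilities.
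\begin{itemize}
\item No symbol remains. Remove the spurs cyclically. The result is trivial, or goes along a mouth, which is case (i), or is one period of the axis in case (ii).
\item Some symbols remain. They describe one period of the path of $\mathcal B$ in case (iii). Each list joins two lines $\ell$ and $\ell'$. Its maximal initial part on $\ell$ and its maximal final part on $\ell'$ give the ends of the connector. Turn the list into the connector by adding one run at each end, and record the resulting numbers of turns along the waists.
\end{itemize}
A maximal subpath of a list along a line consists of at most one whole run and a bounded number of other edges. So these subpaths, and with them all connectors and the ends of all detours, are found in $O(|c|)$ total time. To find $r_\ell(t)$, scan the rows until $2h_i$ exceeds the best value seen. This takes $O(\varphi_\ell(t))$ time, because $h_i\geq i$. Writing the output thus takes time linear in its weight, which is $O(|c|)$ by Lemma~\ref{lem:short}.
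\end{proof}

\section{A subgraph adapted to the curves}\label{sec:subgraph}

We return to an instance $(S,M,C)$. For a walk of $M$, the notation $|\cdot|$ stands for the number of edges. We write $\partial z$ for the facial walk of a face $z$.

\begin{proposition}\label{prop:subgraph}
Assume that $S$ is neither a sphere nor a disk. In $O((m+n)\Lambda)$ time, one can compute a cellularly embedded subgraph $M_1$ of $M$ without vertex of degree one, a collection $C_1$ of closed walks without spur in $M_1$ homotopic to $C$, and an edge $e_z$ for every non-holed face $z$ of $M_1$, such that:
\begin{enumerate}
\item[(a)] some non-contractible simple closed curve crosses $e_z$ once and otherwise stays in $z$;
\item[(b)] $|C_1|+\sum_z n_z|\partial z|=O(n\Lambda)$, where $n_z$ is the number of occurrences of $e_z$ in $C_1$.
\end{enumerate}
\end{proposition}

The faces of $M_1$ will be subtrees of a low-stretch spanning tree of the dual graph. We cut this tree with a multi-scale version of the usual random shift.

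\begin{proof}
\emph{The tree.} Fill the boundary components of $S$ with disks. Identify the faces of $M$ with the vertices of the dual graph, placing the vertex of a holed face in its added disk. Let $f(e)$ be the number of occurrences of the edge $e$ in $C$. Put $\omega(e)=3+\lfloor mf(e)/n\rfloor$, so that $f(e)\leq(n/m)\,\omega(e)$. Subdivide the dual of every $e$ into $\omega(e)$ pieces. This gives a simple graph with at most $4m$ edges, to which we apply Lemma~\ref{lem:stretch}.

The dual edges that lie entirely in the resulting tree form a subdivision $Y$ of a dual spanning tree. We write $e\in Y$ for them, and $d$ for the distance in $Y$, counted in pieces. Root $Y$ at any face. For an edge $e$ of $M$, let $P_e$ be the path of $Y$ between the faces on its two sides. Let $x_e$ be the highest vertex of $P_e$, which is a face. Let $\lambda(e)$ be $\omega(e)$ plus the length of $P_e$. If $e\in Y$, then $\lambda(e)=2\omega(e)$. Otherwise exactly one piece of $e$ is missing from the tree of Lemma~\ref{lem:stretch}, and its ends are at distance $\lambda(e)-1$ in that tree. Hence
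\begin{equation}\label{eq:stretch}
\sum_e\lambda(e)=O(m\Lambda).
\end{equation}

\emph{Seeds.} For $e\notin Y$, the dual of $e$ and the path $P_e$ form a simple closed curve $\alpha_e$. Call $e$ \emph{trivial} if $\alpha_e$ bounds a closed disk that does not contain the vertex of any holed face. The graph $M\setminus Y$ has a single face, so its part inside such a disk is a tree. The trivial edges are thus found in linear time, by repeatedly removing from $M\setminus Y$ the leaves that are not incident to a holed face of $M$.

A \emphdef{seed} is a non-trivial edge $e\notin Y$, or a holed face $z$. In the second case we put $x_z=z$, $P_z=\{z\}$, and $\lambda(z)=0$. There is at least one seed. For a vertex $v$ of $Y$, let
\[\delta(v)=\min\{d(v,x_z)+2\lambda(z)\;:\;z\text{ is a seed and }x_z\text{ is in the subtree of }v\},\]
possibly infinite. If $u$ is an ancestor of $v$, then
\begin{equation}\label{eq:lipschitz}
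\delta(u)\leq\delta(v)+d(u,v).
\end{equation}
If an edge $e$ attains the minimum, then $P_e$ contains no holed face, as that face would do better. So $\alpha_e$ lies in $S$, and is non-contractible there.

\emph{Checkpoints.} For $\delta(v)<\infty$, let $\mu(v)$ be the largest power of two not exceeding $\max(1,\delta(v)/2)$. Then $\delta(v)<4\mu(v)$. Given an integer $\theta$, the \emphdef{checkpoints} are the root and the vertices $v$ with $\delta(v)<\infty$ whose depth is congruent to $\theta$ modulo $\mu(v)$. Let $\kappa(v)$ be the number of paths $P_e$ that contain both $v$ and its parent. Averaging over $0\leq\theta<\max\mu$ shows that some $\theta$ satisfies
\begin{equation}\label{eq:checkpoints}
\sum_{v\text{ checkpoint}}\kappa(v)\delta(v)\leq4\sum_v\kappa(v)\leq4\sum_e\lambda(e).
\end{equation}
Standard tree traversals give all these quantities in $O(m\log m)$ time. We find $\theta$ within the same bound, by tabulating the terms by modulus and residue and trying all $O(m)$ values.

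\emph{Clusters.} Going down from the root, we assign a seed $z$ to every vertex $v$, and put $\rho(v)=d(v,x_z)+2\lambda(z)$. The root starts a \emphdef{cluster}, with a seed that attains its value of $\delta$. Any other vertex $v$ joins the cluster of its parent and takes the same seed, unless $v$ is a checkpoint and this would give $\rho(v)>3\delta(v)$. In that case $v$ starts a new cluster, with a seed attaining $\delta(v)$. Thus $\rho\leq3\delta$ at the checkpoints, and $\rho$ increases by at most one from a parent to a child. We need two properties of this partition.

First, $\rho(v)\leq14\delta(v)$ for every $v$. If $\delta(v)=0$, then $v$ is a checkpoint. If $0<\delta(v)<\infty$, let $L$ be the power of two in $[\delta(v),2\delta(v))$. By~\eqref{eq:lipschitz}, the ancestors $u$ of $v$ at distance less than $L$, including $v$, have $\delta(u)<2L$. So $\mu(u)$ divides $L$. One of them is the root or has depth congruent to $\theta$ modulo $L$, and is therefore a checkpoint. Hence $\rho(v)\leq6L+L<14\delta(v)$.

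Second, a cluster started at $t$ with seed $z$ contains $P_z$. Indeed, on the path from $t$ to $x_z$, this seed gives $\rho(v)=\delta(t)-d(t,v)\leq\delta(v)$. In particular $\delta(x_z)\geq2\lambda(z)$. On $P_z$ we then have $\delta(v)\geq\lambda(z)$ by~\eqref{eq:lipschitz}, while this seed gives $\rho(v)\leq3\lambda(z)$. So no new cluster starts on these paths.

By the first property a holed face has $\rho=0$, so it is the seed of its own cluster.

\emph{The subgraph.} Let $F$ be the set of edges $e\in Y$ whose two sides are in the same cluster. The graph $M\setminus F$ is cellularly embedded, with one face per cluster, which we name after its seed. Obtain $M_1$ from $M\setminus F$ by repeatedly removing leaves. If the face $z$ is not holed, let $e_z$ be its seed. The curve $\alpha_{e_z}$ crosses $M\setminus F$ only in $e_z$. It is non-contractible, so $e_z$ is not in a hanging tree and survives in $M_1$. This proves (a).

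Let $e$ be an edge of $M_1$. We claim that $e$ is a seed or that $P_e$ meets two clusters. Otherwise, as $e\notin F$, the edge $e$ is trivial and is the only edge of $M\setminus F$ that crosses $\alpha_e$. A cycle of $M\setminus F$ inside the disk bounded by $\alpha_e$ would enclose a whole cluster. It would then enclose a holed face or the curve of a non-trivial edge, which is impossible. So $e$ leads to a hanging tree and is not in $M_1$, a contradiction.

If $e$ is a seed, then $\delta(x_e)\leq2\lambda(e)$. If $P_e$ meets two clusters, then it contains a checkpoint $y$ and its parent, and $\delta(x_e)\leq\delta(y)+\lambda(e)$. Let $u_e$ and $v_e$ be the faces of $M$ on the two sides of $e$. Both $\rho(u_e)$ and $\rho(v_e)$ are at most $\rho(x_e)+\lambda(e)\leq14\delta(x_e)+\lambda(e)$. With~\eqref{eq:stretch} and~\eqref{eq:checkpoints}, this gives
\begin{equation}\label{eq:rho}
\sum_{e\in M_1}\bigl(\rho(u_e)+\rho(v_e)\bigr)=O(m\Lambda).
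\end{equation}

\emph{The walks.} An edge $e'\in F$ cuts a face $z$ of $M\setminus F$ in two, and the part not containing $x_z$ is a disk. Replace every occurrence of $e'$ in $C$ by the rest of the boundary of this disk. Omit everywhere the edges of the hanging trees, and finally remove the spurs. This defines $C_1$. Each replacement is an interval of the facial walk of $z$ in $M_1$, and one tour of the face finds all these intervals. So the time is $O(m+n)$ plus the number of edges written.

The side of $e\in M_1$ facing $u_e$ is written once for every occurrence of an edge on the path of $Y$ from $u_e$ to $x_z$, where $z$ is the cluster of $u_e$. Hence $e$ is written at most $(n/m)(\omega(e)+\rho(u_e)+\rho(v_e))$ times. By~\eqref{eq:rho}, the total is $O(n\Lambda)$. For $e=e_z$ the two paths form $P_{e_z}$, so $n_z\leq(n/m)\lambda(z)$. Since $\lambda(z)\leq\rho$ throughout the cluster, \eqref{eq:rho} also gives $\sum_z n_z|\partial z|=O(n\Lambda)$. This proves (b).
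\end{proof}

\section{The algorithms}\label{sec:algos}

On a sphere or a disk every curve is contractible and there is nothing to compute, so we exclude these surfaces.

\subsection{Minimal position in the input graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be the patch system of $M$. It suffices to find closed walks $C'$ in $M$, homotopic to $C$ and of total length $O(n\Lambda)$, with $i_\Sigma(C')=i_S(C)$. We then remove their spurs and apply Proposition~\ref{prop:perturb}.

Apply Proposition~\ref{prop:subgraph}. Delete the edges $e_z$ from $M_1$ and repeatedly remove leaves, obtaining a graph $K_1$. By (a), every face of $K_1$ is an annulus with non-contractible core. So no component of $K_1$ is a single vertex, and $K_1$ has the Euler characteristic of $S$. As $M_1$ has no leaf, the edges of $M_1\setminus K_1$ form one path $b_z$ across each non-holed annulus $z$, and this path contains $e_z$.

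In the components of $K_1$ that are not cycles, consider the maximal paths with inner vertices of degree two. Replace each such path, of length $L$ say, by a branch whose two edges have weight $L$. One of these edges stands for the path and the other for a trivial walk. Call the result $K$. Choose one midpoint on each facial walk of $K$, and one vertex on each cycle component of $K_1$, as \emph{basepoints}.

Slide the two ends of every $b_z$ along the two sides of its annulus to the basepoints. This gives a simple arc $b'_z$ in $\Sigma$, which stands for a walk of length at most $|\partial z|$. The walks of $C_1$ have no spur, so they pass through $b_z$ exactly $n_z$ times, each time from end to end. They become walks made of edges of $K$, whole cycles of $K_1$, and arcs $b'_z$. By (b), the resulting collection $D$ has total weight $O(n\Lambda)$, where a cycle $\beta$ is given weight $2|\beta|$ and an arc $b'_z$ is given weight $|\partial z|$. All this takes $O(m+n\Lambda)$ time.

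\emph{Negative Euler characteristic.} Here $K$ is not empty. Every component of $S\setminus K$ is a chain of annuli glued along cycles, so $K$ is a frame. Consider a tube. Let $\beta_0,\dots,\beta_k$ be its mouths and its cycles, in order, starting with a mouth. For each $i$, draw three parallel rings of weight $2|\beta_i|$ along $\beta_i$, inside the tube and inside $\Sigma$. Join them by two seam edges of weight one. Join each mouth to its first ring by a seam edge having the weight of that mouth. These seam edges are drawn at the basepoints and stand for trivial walks. Complete the seam with the arcs $b'_z$. As the waist, take the middle ring of a shortest $\beta_i$.

We obtain a tube graph $H$ of size $O(m)$ embedded in $\Sigma$. Each of its edges stands for a walk of $M$ that is no longer than its weight. The collection $D$ becomes a collection of weight $O(n\Lambda)$ in $H$, since the new seam edges add $O(|\partial z|)$ to each passage through $b'_z$. Apply Proposition~\ref{prop:tubes}, and let $C'$ be the image of $D'$ in $M$. The patch system $\Sigma_H$ of $H$ can be taken inside $\Sigma$, and $C'$ is homotopic to $D'$ in $\Sigma$. Therefore
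\[i_S(C)\leq i_\Sigma(C')\leq i_{\Sigma_H}(D')=i_S(C).\]

\emph{Torus and annulus.} Here $K_1$ consists of parallel cycles. Let $\beta$ be a shortest one. On the torus, the arcs $b'_z$ form a simple closed curve $\gamma$ in $\Sigma$ that crosses each cycle once. A walk of $D$ homotopic to $\gamma^p\beta^q$ uses every arc at least $|p|$ times, and goes around cycles at least $|q|$ times. Signed counts give $p$ and $q$. So Lemma~\ref{lem:torus} replaces the walk by one that is no heavier, and the images of these walks in $M$ form a suitable $C'$. On the annulus, replace each walk of $D$ by the homotopic power of $\beta$. This is again no heavier, and a neighborhood of $\beta$ is a copy of $S$.
\end{proof}

\subsection{Minimal position in linear time}

The factors of $g$ in Theorem~\ref{thm:dubois} come from the conversion to a particular reducing triangulation. The next observation avoids that conversion.

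\begin{lemma}\label{lem:diagonals}
In a quadrangulation of a closed orientable surface, one can add one diagonal per face, in linear time, so that the resulting triangulation has a bipartite dual.
\end{lemma}

\begin{proof}
The dual graph is $4$-regular, so its edges are partitioned into closed walks that go straight at every vertex. Direct these walks arbitrarily, and direct every edge of the quadrangulation from the left to the right of the walk crossing it. Of two opposite sides of a face, one is then clockwise and the other is counterclockwise. So the face is bounded by two directed paths of length two, from a corner $u$ to the opposite corner $v$. Add the diagonal from $v$ to $u$. Every triangle is now a directed cycle. It is counterclockwise if it lies on the left of its edges, and clockwise if it lies on their right. This is a proper $2$-coloring of the dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
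On the torus, contract a spanning tree and delete the edges of a dual spanning tree. Two loops remain, and every other edge is homotopic to a walk of bounded length in them. Apply Lemma~\ref{lem:torus} and Proposition~\ref{prop:perturb}.

Now let $s\geq2$. Extend $M$ to a cellular graph on $S^+$ by adding two loops at one corner of each holed face. Build its system of quads~\cite{LR,EW}, as follows. Contract a spanning tree and delete the edges of a dual spanning tree, which leaves $2s$ loops bounding a single face. Join a new vertex to the $4s$ corners of this face, and delete the loops. We get a quadrangulation with two vertices of degree $4s\geq8$, in which every edge of $M$ becomes a walk of length at most two. Lemma~\ref{lem:diagonals} extends it to a reducing triangulation $T^+$.

Reduce the walks in $T^+$ and apply Proposition~\ref{prop:perturb}. This takes $O(m+n)$ time. By Lemmas~\ref{lem:reducing} and~\ref{lem:lifts}, the perturbation has $i_{S^+}(C)=i_S(C)$ crossings. If $S$ is closed, take $T=T^+$.

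If $S$ has a boundary, we must check that the walks stay in $S$. The two loops added in a holed face belong to neither spanning tree, and they form four consecutive sides of the single face. The two edges from the new vertex to the ends of these four sides form a cycle $B$ around the added handle. At both of its vertices, $B$ leaves four corners of quadrilaterals on one side and $4s-4\geq4$ on the other. So $B$ and its powers are reduced. Let $T$ be obtained from $T^+$ by deleting the edges inside the open handles bounded by these cycles. It is cellularly embedded on $S$.

Consider a lift of one of our non-contractible reduced closed walks. Its deck transformation preserves a component $U$ of the complement of the lifted open handles. If the lift avoids $U$, then the transformation preserves a lift of some $B$ that separates them. The walk is then homotopic to a power of $B$, and so equal to it. If the lift meets $U$, then it does so periodically. Any subwalk that leaves $U$ returns through the same lift of some $B$, which contradicts the uniqueness of reduced walks. In both cases the walk lies in $T$.

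Finally, one scan of each disk with a stack tells whether two of its chords alternate. This decides whether $i_S(C)=0$.
\end{proof}

\subsection{The intersection number}

We count crossings through overlaps, which is the classical approach of Cohen and Lustig~\cite{CL}. The instance in (b) comes from the bijection of Gessel and Reutenauer~\cite{GR} between words and multisets of primitive necklaces, drawn in the manner of the Lorenz template~\cite{BW}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{(a)} By the proof of Theorem~\ref{thm:linear}, we may assume that $C$ has no spur, that it lies in a graph of maximum degree $d=O(s)$, and that a cabling of a taut perturbation of its distinct roots is in minimal position.

Suppose first that $C$ is basic. Then its crossings are of two kinds. There are $X$ pairs of passages through a vertex that use four distinct half-edges in alternating order. There is also one crossing for each overlap with $\sigma_0\neq\sigma_{k+1}$.

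To compute $X$, number the half-edges around each vertex, and write each passage as a pair $a<b$. We must count the pairs of passages with $a<a'<b<b'$. Sort the passages by decreasing $a$, and then by increasing $b$. The inversions of the resulting sequence of values $b$ are the pairs with $a<a'$ and $b<b'$. Subtract the pairs with $b\leq a'$, which prefix sums count in linear time.

For the overlaps, use Lemma~\ref{lem:sort} to sort the occurrences of every directed edge, in the walks and in their reversals, by the infinite codes that start at them. Replace each occurrence by the position, from left to right, of the edge preceding it. An inversion in the resulting sequence is a pair of strands that arrive by distinct edges, and that eventually leave in the opposite order. So the total number $Z$ of these inversions counts every overlap with $\sigma_0\neq\sigma_{k+1}$ twice, once in each direction.

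For a general $C$, let $k_c$ be the exponent of the walk $c$ over its root. In the above sequences, repeat every passage and every occurrence of a root as many times as this root has parallel strands in the cabling. The total length is $O(n)$, and
\[i_S(C)=X+Z/2+\sum_{c\in C}(k_c-1).\]

It remains to count the inversions of sequences over $\{1,\dots,d\}$. Cut each sequence into blocks of $d$ entries, the last one possibly shorter. By maintaining a histogram, the inversions between a block and the earlier entries are counted in $O(d)$ time, which we charge to the preceding block. One stable radix sort then turns every block into a permutation of size at most $d$ with the same inversions. This proves (a). The stated running time follows from Lemma~\ref{lem:inversions} with $N=m+n$, and the simplified bound follows from $s=O(m)$.

\emph{(b)} Take one vertex, and view its disk as a square. Attach $d$ loops that leave through the top side and come back through the bottom side, both times in the order $1,\dots,d$ from left to right. Let $\Sigma$ be the patch system. Along loop $a$, draw one strand for each index $j$ with $x_j=a$, without crossings. The $j$th point on the top side is thereby joined to the $j$th point on the bottom side. Let $\pi(j)$ be the rank of the $j$th entry of $x$ after a stable sort. In the square, join the $j$th bottom point to the $\pi(j)$th top point by a segment. We obtain closed curves, running along closed walks $C$ of total length $n$, whose crossings correspond to the inversions of $x$.

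Two segments that cross leave the square by distinct loops, and all strands follow the loops in the same direction. So the lifts to the universal cover of $\Sigma$ are injective, and two of them can only cross in their last common disk.

The curves are also primitive. Indeed, suppose that the walk through position $j$ is a proper power of a walk of length $p$. The strands starting at $j$ and at $\pi^p(j)\neq j$ then follow the same loops forever, and never cross. So the sequence $j,\pi^p(j),\pi^{2p}(j),\dots$ is strictly monotone, which is absurd.

By Lemma~\ref{lem:lifts}, $i_{\Sigma^+}(C)$ is the number of inversions of $x$. Adding two loops for each boundary component of $\Sigma$ gives a cellular graph of size $O(d)$ on $\Sigma^+$.
\end{proof}

\appendix

\section{Counting inversions, following Chan and P\u{a}tra\c{s}cu}

We need the method of~\cite{CP} for permutations that are short compared with the whole input. The idea is theirs, and we recall it to justify the form of the bound.

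\begin{lemma}\label{lem:inversions}
Assume that words have $\Omega(\log N)$ bits. After $O(N)$ preprocessing time, the inversions of a permutation of size $k=O(N)$ can be counted in $O(k+k\log k/\sqrt{\log N})$ time.
\end{lemma}

\begin{proof}
Let the entries be $0,\dots,k-1$. Count the pairs in which an entry with leading bit $1$ precedes an entry with leading bit $0$. Split the sequence stably by this bit, and recurse on both parts with the next bit. There are $O(k)$ calls, on $O(\log k)$ levels.

Group the levels into phases of $L=\lceil\sqrt{\log N}/2\rceil$ levels. During a phase only $L$ bits of each entry matter, so we pack $L$ entries into $L^2$ bits. A precomputed table of size $O(N)$ splits such a word by a given bit in constant time. It also returns the number of ones and the number of pairs to be counted within the word. So a level costs $O(k/L)$ time plus its number of calls, and a phase costs $O(k)$ time plus its number of calls. Between two phases, a bucket sort distributes the full entries in $O(k)$ time, because the values within one call are consecutive. There are $O(1+\log k/L)$ phases.
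\end{proof}

\end{document}
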